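\documentclass[leqno,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\df}{\overset{\mathrm{def}}{=}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

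\begin{document}
\title{\bfseries Sobolev algebras and quantum metrics on Lie groups:\\ the exact range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Delta=-(X_1^2+\cdots+X_m^2)$ be a subelliptic Laplacian on a connected Lie group $G$ of polynomial growth, with local dimension $d$ and dimension at infinity $D$, and let $1<p<\infty$. We determine all the $\alpha>0$ for which the seminorm $\norm{\Delta^{\alpha/2}f}_p$ defines a quasi-Leibniz quantum compact, or locally compact, metric space. The main point is the homogeneous Leibniz rule, which was open for $\alpha>1$. We show that it holds if and only if $\alpha\leq\kappa$, for an explicit index $\kappa=\kappa(G,X)\in\{2,3,\ldots,\infty\}$. Thus it is always true up to order $2$, and it can fail at all larger orders. Every value of $\kappa$ occurs. We also prove that the associated Sobolev space is an algebra if and only if $\alpha\leq\max\{\kappa,\frac12(\kappa+\frac Dp)\}$.
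\end{abstract}

\tableofcontents

\section{Introduction}

Suppose $1<p<\infty$ and $\alpha>0$, and let $\Delta$ be the positive Laplacian of $\R^d$. The space $L^p_\alpha=\dom\Delta_p^{\alpha/2}$, with its graph norm, is stable under products when $\alpha p>d$, by a theorem of Strichartz \cite{Str67}. Behind this fact lies the inequality of Kato and Ponce \cite{KaP88}
\begin{equation}\label{inh}
\norm{fg}_{L^p_\alpha}\lesssim\norm{f}_{L^p_\alpha}\norm{g}_\infty+\norm{f}_\infty\norm{g}_{L^p_\alpha},\qquad f,g\in L^p_\alpha\cap L^\infty .
\end{equation}
Its homogeneous version, found in \cite{GuK96}, is
\begin{equation}\label{hom}
\norm{\Delta^{\alpha/2}(fg)}_p\lesssim\norm{\Delta^{\alpha/2}f}_p\norm{g}_\infty+\norm{f}_\infty\norm{\Delta^{\alpha/2}g}_p,\qquad f,g\in L^p_\alpha\cap L^\infty .
\end{equation}

Now let $\Delta=-\sum X_i^2$, where $X=(X_1,\ldots,X_m)$ is a H\"ormander family of left-invariant vector fields on a connected Lie group $G$ of polynomial growth. Coulhon, Russ and Tardivel-Nachef \cite{CRT01} established \eqref{inh} for all $\alpha$. They obtained \eqref{hom} for $\alpha\leq1$, and for all $\alpha$ when $G$ is nilpotent. Later work on homogeneous algebras has weakened the geometric assumptions for orders at most $1$ \cite{BBR12,BCF16,BeF18}, treated Besov spaces \cite{GaS12}, and reached all orders under Gaussian bounds for all the derivatives of the heat kernel \cite{Bru22}. Such bounds are not available on a general group of polynomial growth, where even the second-order Riesz transforms may be unbounded \cite{ERS99}. For the inhomogeneous theory see \cite{BPTV19,Cal26}.

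Leibniz rules are also an axiom of noncommutative metric geometry, which grew out of the work of Connes \cite{Con89} and Rieffel \cite{Rie04} and was extended to the non-unital case by Latr\'emoli\`ere \cite{Lat13}. Arhancet \cite[Theorem 4.6]{Arh24} linked the two subjects. He proved that if $G$ is compact, $\alpha p>d$ and $\alpha\leq1$ (or $G$ is nilpotent), then $\norm{\Delta^{\alpha/2}\cdot}_p$ makes $C(G)$ a $(C,0)$-quasi-Leibniz quantum compact metric space. Here $d$ is the local dimension. For non-compact groups he treated this seminorm for $\alpha=1$ and $d<p<D$, where $D$ is the dimension at infinity. In \cite[Remark 4.8]{Arh24} he records that \eqref{hom} is open for $\alpha>1$ and asks for a counterexample.

We remove the restrictions on $G$, $\alpha$ and $p$ from these statements and obtain necessary and sufficient conditions. To the pair $(G,X)$ we attach an index $\kappa\in\{2,3,\ldots,\infty\}$, computed by linear algebra (Definition \ref{def-kappa}). Roughly speaking, $\Delta$ is an operator with oscillating coefficients over a nilpotent group, and $\kappa$ is the lowest weight of a coefficient which does oscillate. Let $\LL$ be the lower semicontinuous closure of $\norm{\Delta^{\alpha/2}\cdot}_p$ on $C_0(G)$. We prove the following.
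\begin{itemize}
\item The rule \eqref{hom} holds if and only if $\alpha\leq\kappa$ (Theorem \ref{thm-Leibniz}).
\item The domain of $\LL$ is an algebra if and only if $\alpha\leq\max\{\kappa,\frac12(\kappa+\frac Dp)\}$ (Theorem \ref{thm-algebra}).
\item The seminorm $\LL$ defines a $(C,0)$-quasi-Leibniz quantum locally compact metric space for some $C$ if and only if
\[
\frac dp<\alpha\leq\kappa\qquad\text{and, when $G$ is not compact,}\qquad\alpha<1+\frac Dp
\]
(Theorem \ref{thm-main}).
\end{itemize}
In particular \eqref{hom} is always true for $\alpha\leq2$. On the group of motions of the plane with its usual two generators, it is false for every $\alpha>2$ and every $p$. For compact groups $\kappa=\infty$, so Arhancet's theorem holds exactly when $\alpha p>d$. The compact case is the easy one, because of the spectral gap. We also show that, locally and for $\alpha<1+\frac dp$, the Monge--Kantorovich metric is equivalent on points to a power of the Carnot--Carath\'eodory distance. This answers the question of \cite[Remark 4.11]{Arh24}.

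Our method uses correctors, a classical tool of homogenization \cite{BLP78}. Their use on groups of polynomial growth, together with harmonic coordinates, is due to Alexopoulos \cite{Ale92} and is developed in \cite{DtER03}. What we add is a description of the homogeneous Sobolev space of any order in terms of the nilpotent model (Theorem \ref{thm-dec}), and a computation of the failure of this description to respect products. The rule \eqref{hom} on nilpotent groups and the rule \eqref{inh} are used as known results. An earlier appearance of the order $2$ is in \cite{IMT17}, where bilinear estimates for $0<s<2$ in the Besov spaces of a Dirichlet Laplacian are derived from gradient bounds. The obstruction at high order comes there from the boundary.

\paragraph{Structure of the paper}
Section \ref{sec-prelim} lists the known results that we need. The index and the correctors are constructed in Section \ref{sec-index}, and Section \ref{sec-dec} contains the decomposition theorem. Products are studied in Section \ref{sec-products} and quantum metrics in Section \ref{sec-quantum}. Section \ref{sec-examples} computes the index in examples. Section \ref{sec-open} gives a partial extension to exponential growth and states what remains open.

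\section{Preliminaries on subelliptic Laplacians}\label{sec-prelim}

\paragraph{Notation}
Except in Section \ref{sec-open}, $G\neq\{e\}$ is a connected Lie group of polynomial growth, hence unimodular, with Lie algebra $\fg$ generated by $X_1,\ldots,X_m$. We write $\nabla f=(X_if)_i$ and $X^I=X_{i_1}\cdots X_{i_{|I|}}$. The Carnot--Carath\'eodory distance is $\dist$, and $|x|=\dist(e,x)$. A ball of radius $\rho$ has measure $V(\rho)$, with $V(\rho)\approx\rho^d$ for $\rho\leq1$ and $V(\rho)\approx\rho^D$ for $\rho\geq1$. We fix $1<p<\infty$ and $\alpha>0$, and put
\[
\beta\df\alpha/2,\qquad n\df\lfloor\beta\rfloor+1,\qquad p^*\df p/(p-1).
\]
Implicit constants may depend on $G$, $X$, $\alpha$, $p$ and on the differential operators involved.

\paragraph{Heat kernel}
We have $T_tf\df e^{-t\Delta}f=f*K_t$, where $K_t$ is a symmetric probability density. By \cite{Sal90} and \cite[Chapters V and VIII]{VSCC92},
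\begin{equation}\label{gauss}
K_t(x)+\sqrt t\,|\nabla K_t(x)|\lesssim V(\sqrt t)^{-1}e^{-c|x|^2/t},\qquad K_t(e)\gtrsim V(\sqrt t)^{-1},\qquad t>0,
\end{equation}
and for fixed $t$ all the left-invariant derivatives of $K_t$ have Gaussian decay. Hence
\begin{equation}\label{ultra}
\norm{T_th}_\infty+\sqrt t\,\norm{\nabla T_th}_\infty\lesssim V(\sqrt t)^{-1/p}\norm h_p .
\end{equation}
By symmetry of $K_t$ and integration along horizontal paths, we also get
\begin{equation}\label{transl}
\norm{K_t(y^{-1}\cdot)-K_t}_1=\norm{K_t(\cdot\,y)-K_t}_1\lesssim|y|/\sqrt t .
\end{equation}

\paragraph{Functional calculus}
We refer to \cite{Haa06} for fractional powers and in particular for the moment inequality. The semigroup is bounded analytic on $L^p$, so that
\begin{equation}\label{analytic}
\norm{\Delta^\gamma T_t}_{p\to p}\lesssim t^{-\gamma}\quad(\gamma\geq0),\qquad\norm{(1-T_t)^nf}_p\lesssim t^\beta\norm{\Delta^\beta f}_p .
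\end{equation}
Let $\E f$ be the mean of $f$ if $G$ is compact, and $\E f=0$ otherwise. The reproducing formula reads
\begin{equation}\label{calderon}
f-\E f=c_\beta\int_0^\infty t^{\beta-1}T_t\Delta^\beta f\dd t,\qquad f\in L^p_\alpha,
\end{equation}
as an improper integral in $L^p$. If $G$ is compact, $\norm{T_t(1-\E)}_{p\to p}\lesssim e^{-\nu t}$ for some $\nu>0$ \cite[p.~38]{DtER03}. If $G$ is not compact, $\Delta_p$ is injective with dense range, and we have the \emph{multiplier theorem} of \cite{Ale94}: if $\sup_{\xi>0}|\xi^j\psi^{(j)}(\xi)|\leq C_j$ for all $j\geq0$, then $\psi(\Delta)$ is bounded on $L^p$, with a bound depending on finitely many $C_j$. In particular $\Delta_p^n$ is sectorial.

\paragraph{Sobolev spaces}
The norm of $L^p_{2n}$ is equivalent to $\sum_{|I|\leq2n}\norm{X^If}_p$, and $L^p_\alpha$ is a complex interpolation space between $L^p$ and $L^p_{2n}$; see \cite{CRT01} and \cite[Section 3]{BPTV19}. Consequently
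\begin{equation}\label{mult}
\norm f_{L^p_\alpha}\lesssim\norm f_p+\norm{\Delta^nf}_p,\qquad\norm{fg}_{L^p_\alpha}\lesssim\norm f_{L^p_\alpha}\max_{|I|\leq2n}\norm{X^Ig}_\infty .
\end{equation}
The rule \eqref{inh} holds on every unimodular connected Lie group \cite{CRT01}.

\paragraph{Nilpotent groups}
Let $N\neq\{e\}$ be a simply connected nilpotent Lie group with Lie algebra $\fn$ and dimension at infinity $D$. Let $H=-\sum Z_j^2$ be a subelliptic Laplacian on $N$ and $S_s=e^{-sH}$. We use three results, valid for $1<q<\infty$.
\begin{enumerate}
\item[(N1)] $\norm{Z^IF}_q\lesssim\norm{H^{|I|/2}F}_q$ for every word $Z^I$ \cite{ERS98}.
\item[(N2)] The rule \eqref{hom} holds for $H$ at every order \cite[Theorem 3]{CRT01}.
\item[(N3)] $\norm F_q\lesssim\norm{H^{\gamma/2}F}_p$ if $\gamma\geq0$ and $\frac1q=\frac1p-\frac\gamma D$ \cite[Chapters II and IV]{VSCC92}.
\end{enumerate}
Let $\cI_j$ be the real span of the words $Z^I$ with $|I|\geq j$. Thus $\cI_0$ is the enveloping algebra and $\cI_i\cI_j\subset\cI_{i+j}$. The $j$-th term $\fn_j$ of the lower central series ($\fn_1=\fn$) lies in $\cI_j$. From (N1) and \eqref{analytic} we get
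\begin{equation}\label{words}
\norm{uS_sF}_q\lesssim s^{-(j-\gamma)/2}\norm{H^{\gamma/2}F}_q,\qquad u\in\cI_j,\quad0\leq\gamma\leq j,\quad s\geq1 .
\end{equation}
Moreover $uS_1$ is bounded from $L^q$ to $L^\infty$ for $1\leq q\leq\infty$. We denote by $\cW$ the algebra of smooth functions on $N$ whose left-invariant derivatives of all orders $\geq0$ are in $L^p\cap L^\infty$. It contains $S_s(L^p)$ for all $s>0$.

\section{The Leibniz index and the correctors}\label{sec-index}

\paragraph{A nilpotent model}
Let $Q$ be a compact group of automorphisms of a simply connected nilpotent group $N$. A homomorphism $\sigma=(\phi,k)\colon G\to N\rtimes Q$ satisfies
\begin{equation}\label{cocycle}
\phi(xy)=\phi(x)\cdot k(x)\big(\phi(y)\big).
\end{equation}
We let $Q$ act on $\fn$ and write $\mathrm d\sigma(X_i)=(v_i,\omega_i)$, where $v_i\in\fn$ and $\omega_i$ is a derivation of $\fn$.

\begin{prop}\label{prop-model}
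There exist $N$, $Q$ and a proper continuous homomorphism $\sigma=(\phi,k)$ such that $\phi$ is onto, $k(G)$ is dense in $Q$, and
\begin{equation}\label{harm}
\sum_{i=1}^m\omega_iv_i=0 .
\end{equation}
\end{prop}

\begin{proof}
By a theorem of Losert \cite{Los20}, stated in this form in \cite[Theorem 3.16]{TeT24}, there is a proper homomorphism $\sigma\colon G\to N\rtimes Q$ with cocompact image and with $k(G)$ dense in $Q$. Then $Q$ is connected. Montgomery \cite{Mon50} showed that a connected Lie group acting transitively on a compact manifold with connected stabilizers has a transitive compact subgroup. Apply this to $(N\rtimes Q)/\sigma(G)$. Every compact subgroup of $N\rtimes Q$ is conjugate into $Q$, so $Q$ is transitive. Hence $\sigma(G)Q=N\rtimes Q$, that is, $G$ acts transitively on $N$ and $\phi$ is onto.

These properties survive conjugation of $\sigma$ by an element of $N$. Give $\fn$ a $Q$-invariant inner product, so that the $\omega_i$ are skew-symmetric. Suppose that $b=\sum\omega_iv_i$ belongs to $\fn_j$. The symmetric operator $\sum\omega_i^2$ preserves $\fn_j$, and its kernel $\bigcap\ker\omega_i$ is orthogonal to $b$. So $b=\sum\omega_i^2z$ for some $z\in\fn_j$. Conjugation by $\exp z$ leaves $\omega_i$ unchanged and turns $v_i$ into $v_i-\omega_iz$ modulo $\fn_{j+1}$. The new vector $b$ is thus in $\fn_{j+1}$. After finitely many steps it vanishes.
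\end{proof}

We fix such a homomorphism. The group $N$ is trivial exactly when $G$ is compact. Choose a basis $(Y_a)$ of $\fn$ and weights $w_a\geq1$ such that $\fn_j$ is spanned by the $Y_a$ with $w_a\geq j$. Since $\sigma$ is proper and cocompact, $G$ and $N$ have the same growth, and $D=\sum_aw_a$ \cite{Gui73}. Define functions on $G$ by
\[
k(x)v_i=\sum_ac_{ia}(x)Y_a,\qquad\Gamma_{ab}\df\sum_{i=1}^mc_{ia}c_{ib}.
\]

\begin{defi}\label{def-kappa}
The \emph{Leibniz index} of $(G,X)$ is
\[
\kappa\df\min\{w_a+w_b:\ \Gamma_{ab}\text{ is not constant}\},\qquad\min\emptyset=\infty .
\]
\end{defi}

Clearly $\kappa\geq2$. Theorem \ref{thm-Leibniz} will show that $\kappa$ does not depend on the choices made.

\paragraph{The homogenized operator}
From here to the end of Section \ref{sec-dec}, $G$ is not compact. Put $JF\df F\circ\phi$. The image under $\phi$ of the Haar measure of $G$ and the Haar measure of $N$ are two invariant Radon measures on the homogeneous $G$-space $N$. We normalize them to be equal. Then $J$ is an isometry on each $L^q$, its adjoint $J^*$ is a contraction on each $L^q$, and $J^*J=1$.

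By \eqref{cocycle} we have $X_iJ=\sum_ac_{ia}JY_a$. Since $X_ik=k\omega_i$, condition \eqref{harm} says that $\sum_iX_ic_{ia}=0$. Therefore
\begin{equation}\label{DeltaJ}
\Delta J=-\sum_{a,b}\Gamma_{ab}\,JY_aY_b .
\end{equation}

Let $\cA$ be the algebra of the functions $c=\tilde c\circ k$, where $\tilde c$ is a real polynomial on $\mathrm{End}(\fn)$. It consists of bounded functions, contains the $c_{ia}$, and is stable under the $X_i$. As $k(G)$ is dense, the mean $\bar c\df\int_Q\tilde c$ is well defined. We set
\[
H\df-\sum_{a,b}\bar\Gamma_{ab}Y_aY_b=-\int_Q\sum_i(\varrho v_i)^2\dd\varrho .
\]
This operator is $Q$-invariant and equals $-\sum Z_j^2$ for a basis $(Z_j)$ of the span of the vectors $\varrho v_i$. The connected subgroup $N'$ generated by the $Z_j$ is $Q$-invariant, and the Lie algebra of $N'\rtimes Q$ contains every $\mathrm d\sigma(X_i)$. Hence $\phi(G)\subset N'$ and $N'=N$. So $H$ is a subelliptic Laplacian on $N$, and we use for it the notation of Section \ref{sec-prelim}.

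\begin{lemma}\label{lem-cell}
For each $c\in\cA$ there is a unique $\chi\in\cA$ such that $\bar\chi=0$ and $\Delta\chi=c-\bar c$.
\end{lemma}

\begin{proof}
The elements of $\cA$ given by polynomials of degree at most $j$ form a finite-dimensional space, on which the $X_i$ are skew-symmetric for the inner product of $L^2(Q)$. So $\Delta$ is symmetric on this space, and its kernel consists of the functions killed by all the $X_i$. These are the constants.
\end{proof}

Let $\chi_{ab}$ be the solution for $c=\Gamma_{ab}$. Then $\chi_{ab}=\chi_{ba}$, and $\chi_{ab}=0$ if $w_a+w_b<\kappa$.

\paragraph{Correctors of all orders}
Let $\cD_j$ be the space of finite sums $\sum_lc_lJu_l$ with $c_l\in\cA$ and $u_l\in\cI_j$, and let $\cD_\infty=\{0\}$. Such operators send functions on $N$ to functions on $G$. The formula for $X_iJ$ gives
\begin{equation}\label{rules}
X_i\cD_j\subset\cD_j,\qquad\cD_j\cI_l\subset\cD_{j+l},\qquad\Delta(cJu)-(\Delta c)Ju\in\cD_{j+1}\quad(c\in\cA,\ u\in\cI_j).
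\end{equation}

\begin{prop}\label{prop-corr}
There is an operator $\Phi\in\cD_0$ such that
\begin{equation}\label{Phi}
\Phi-J-\sum_{a,b}\chi_{ab}JY_aY_b\in\cD_{\kappa+1},\qquad R\df\Delta^n\Phi-\Phi H^n\in\cD_{2n+1}.
\end{equation}
In particular $\Phi-J\in\cD_\kappa$ and $\Delta^n\Phi\in\cD_{2n}$.
\end{prop}

\begin{proof}
If $\kappa=\infty$, take $\Phi=J$. Otherwise we construct, for each $j\geq\kappa+1$, an operator $\Phi$ with the first property and an element $\Lambda\in H+\cI_3$ such that $\Delta\Phi-\Phi\Lambda\in\cD_j$. For $j=\kappa+1$, the pair $\Phi=J+\sum\chi_{ab}JY_aY_b$, $\Lambda=H$ works by \eqref{DeltaJ} and \eqref{rules}.

Suppose that $\Delta\Phi-\Phi\Lambda=\sum c_lJu_l$ with $u_l\in\cI_j$. Write $c_l=\bar c_l+\Delta\chi_l$ and put $\Phi_1=\sum\chi_lJu_l$, $\Lambda_1=\sum\bar c_lu_l$. Then
\[
\Delta(\Phi-\Phi_1)-(\Phi-\Phi_1)(\Lambda+\Lambda_1)=\sum_lc_lJu_l-\Delta\Phi_1-\Phi\Lambda_1+\Phi_1(\Lambda+\Lambda_1).
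\]
Modulo $\cD_{j+1}$, we have $\Delta\Phi_1\equiv\sum(c_l-\bar c_l)Ju_l$ and $\Phi\Lambda_1\equiv\sum\bar c_lJu_l$, and the last term vanishes. This completes the induction.

Take $j\geq2n+1$. Then $\Delta^n\Phi-\Phi\Lambda^n=\sum_{i<n}\Delta^i(\Delta\Phi-\Phi\Lambda)\Lambda^{n-1-i}$ is in $\cD_{2n+1}$, and $\Lambda^n-H^n$ is in $\cI_{2n+1}$.
\end{proof}

\section{A two-scale decomposition of Sobolev functions}\label{sec-dec}

We first show that $\Phi$ nearly intertwines fractional powers at low frequencies. For $\varepsilon\geq0$ put
\[
A\df\varepsilon+\Delta_p^n,\qquad B\df\varepsilon+H_p^n,\qquad\theta\df\beta/n\in(0,1).
\]
By the multiplier theorem, $A$ and $B$ are sectorial uniformly in $\varepsilon$, and
\begin{equation}\label{eps}
\norm{A^\theta f}_p\approx\varepsilon^\theta\norm f_p+\norm{\Delta^\beta f}_p,\qquad\norm{B^\theta F}_p\approx\varepsilon^\theta\norm F_p+\norm{H^\beta F}_p .
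\end{equation}
All the constants in this section are independent of $\varepsilon$.

\begin{lemma}\label{lem-comm}
For $s\geq1$ and $F\in\dom H_p^\beta$,
\[
\norm{A^\theta\Phi S_sF-\Phi S_sB^\theta F}_p\lesssim s^{-1/2}\norm{H^\beta F}_p .
\]
\end{lemma}

\begin{proof}
The operator $\Phi S_s$ is bounded from $L^p(N)$ to $\dom A$, so by density we may assume that $F\in\dom B$. We have $A\Phi S_s-\Phi S_sB=RS_s$. Balakrishnan's formula and the resolvent identity give
\[
A^\theta\Phi S_sF-\Phi S_sB^\theta F=\frac{\sin\pi\theta}{\pi}\int_0^\infty\tau^\theta(\tau+A)^{-1}RS_s(\tau+B)^{-1}F\dd\tau .
\]
Let $\alpha\leq\gamma\leq2n+\min\{1,\alpha\}$. Apply \eqref{words} to $R\in\cD_{2n+1}$, then the multiplier theorem to $\xi^{(\gamma-\alpha)/2}(\tau+\varepsilon+\xi^n)^{-1}$. We obtain
\[
\norm{RS_s(\tau+B)^{-1}F}_p\lesssim s^{-\frac{2n+1-\gamma}2}\norm{H^{\frac\gamma2}(\tau+B)^{-1}F}_p\lesssim s^{-\frac{2n+1-\gamma}2}\tau^{\frac{\gamma-\alpha}{2n}-1}\norm{H^\beta F}_p .
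\]
Since $\norm{(\tau+A)^{-1}}\lesssim\tau^{-1}$, the integrand has norm $\lesssim s^{-1/2}(s^n\tau)^{\frac\gamma{2n}-1}\tau^{-1}\norm{H^\beta F}_p$. Use $\gamma=2n+\min\{1,\alpha\}$ for $\tau\leq s^{-n}$ and $\gamma=\alpha<2n$ for $\tau>s^{-n}$, and integrate.
\end{proof}

\begin{lemma}\label{lem-mix}
For each $s>0$, we have $\norm{T_t(1-JS_sJ^*)}_{p\to p}\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Let $K^N_s$ be the heat kernel of $H$. It is $Q$-invariant, so $K_s^N(\phi(y)^{-1}\phi(x))=K_s^N(\phi(y^{-1}x))$ by \eqref{cocycle}. Thus $JS_sJ^*h=h*\mu$, where $\mu=JK_s^N$ is a probability density. The norm in the statement is at most
\[
\norm{K_t-\mu*K_t}_1\leq\int_G\mu(y)\norm{K_t-K_t(y^{-1}\cdot)}_1\dd y .
\]
This tends to $0$ by \eqref{transl} and dominated convergence.
\end{proof}

Write each of $\Phi$, $\Delta^n\Phi$, $\Phi-J$ and $\Delta^n(\Phi-J)$ as a sum of terms $cJZ^I$, with $|I|\geq\kappa$ for the last two. Fix an integer $M\geq n$ such that $|I|\leq2M$ in all these terms, and put
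\[
[F]\df\norm{H^\beta F}_p+\norm{H^MF}_p,\qquad P\df1-(1-S_1)^n=S_1\sum_{i<n}(1-S_1)^i .
\]
By \eqref{analytic} and (N2),
\begin{equation}\label{bracket}
[S_1F]\lesssim\min\{\norm F_p,\norm{H^\beta F}_p\},\qquad[FF']\lesssim[F]\norm{F'}_\infty+\norm F_\infty[F']\quad(F,F'\in\cW).
\end{equation}

\begin{thm}\label{thm-dec}
Suppose that $G$ is not compact.
\begin{enumerate}
\item For $F\in\cW$ we have $\norm{\Delta^\beta\Phi F}_p\lesssim[F]$.
\item Each $f\in L^p_\alpha(G)$ can be written $f=\Phi S_1F_0+r$, with $F_0\in\cW$ and
\[
\norm{H^\beta F_0}_p+\norm r_{L^p_\alpha}\lesssim\norm{\Delta^\beta f}_p .
\]
\item If $\alpha\leq\kappa$, both statements remain true with $J$ in place of $\Phi$.
\end{enumerate}
\end{thm}

\begin{proof}
1. Lemma \ref{lem-comm} with $\varepsilon=0$ and $s=1$ gives $\norm{\Delta^\beta\Phi PF}_p\lesssim\norm{H^\beta F}_p$. Let $F_1=F-PF=(1-S_1)^nF$. By \eqref{mult}, (N1), the moment inequality and \eqref{analytic},
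\[
\norm{\Phi F_1}_{L^p_\alpha}\lesssim\norm{F_1}_p+\norm{H^MF_1}_p\lesssim[F].
\]

2. Let $\varepsilon>0$, $s\geq2$ and $t\geq1$. To $h\in L^p(G)$ we associate
\[
F_h=B^{-\theta}J^*h,\qquad h'=h-JS_sJ^*h,\qquad r_h=A^{-\theta}(1-T_t)^nh' .
\]
By \eqref{eps} and \eqref{analytic},
\begin{equation}\label{pieces}
\norm{H^\beta F_h}_p\lesssim\norm h_p,\qquad\norm{r_h}_{L^p_\alpha}\lesssim t^\beta\norm h_p .
\end{equation}
Define a linear operator by $Uh=A^\theta(\Phi S_sF_h+r_h)$. Then
\[
Uh-h=(A^\theta\Phi S_s-\Phi S_sB^\theta)F_h+(\Phi-J)S_sJ^*h-\big(1-(1-T_t)^n\big)h' .
\]
The first term has norm $\lesssim s^{-1/2}\norm h_p$ by Lemma \ref{lem-comm}. The second has norm $\lesssim s^{-1}\norm h_p$ by \eqref{words}, since $\Phi-J\in\cD_2$. The third has norm at most $2^n\norm{T_th'}_p$. Choose $s$, and then $t$ by Lemma \ref{lem-mix}, both independent of $\varepsilon$, so that $\norm{U-1}_{p\to p}\leq\frac12$.

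Let $f\neq0$. Then $\Delta^\beta f\neq0$, so by \eqref{eps} we can choose $\varepsilon>0$ with $\norm{A^\theta f}_p\lesssim\norm{\Delta^\beta f}_p$. Take $h=U^{-1}A^\theta f$. Since $A^\theta$ is injective, $f=\Phi S_sF_h+r_h$. By \eqref{pieces}, the functions $F_0=S_{s-1}F_h$ and $r=r_h$ have the required bounds.

3. If $\alpha\leq\kappa$, the words in $\Phi-J$ and $\Delta^n(\Phi-J)$ have length between $\alpha$ and $2M$. So \eqref{mult}, (N1) and the moment inequality give $\norm{(\Phi-J)F}_{L^p_\alpha}\lesssim[F]$ for $F\in\cW$. This gives the first statement for $J$. For the second, add $(\Phi-J)S_1F_0$ to $r$ and use \eqref{bracket}.
\end{proof}

\section{Leibniz rules and Sobolev algebras}\label{sec-products}

\paragraph{The obstruction}
The operator $\Phi$ fails to be multiplicative at order $\kappa$, and the defect oscillates at unit scale. This is the content of the next proposition.

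\begin{prop}\label{prop-counter}
Suppose $\alpha>\kappa$. For all small $\lambda>0$ there are real functions $f_\lambda,g_\lambda\in C_c^\infty(G)$ such that
\[
\norm{f_\lambda}_\infty+\norm{g_\lambda}_\infty\lesssim1,\qquad\norm{\Delta^\beta f_\lambda}_p+\norm{\Delta^\beta g_\lambda}_p\lesssim\lambda^{\alpha-\frac Dp},\qquad\norm{\Delta^\beta(f_\lambda g_\lambda)}_p\gtrsim\lambda^{\kappa-\frac Dp}.
\]
\end{prop}

\begin{proof}
As $\kappa<\infty$, the group $G$ is not compact. Use exponential coordinates $z=(z_a)$ on $N$. By the Campbell--Hausdorff formula,
\begin{equation}\label{BCH}
Y_a=\partial_a+\sum_{w_b>w_a}P_{ab}(z)\,\partial_b,
\end{equation}
where $P_{ab}$ is a polynomial of weighted degree at most $w_b-w_a$. For $\psi\in C_c^\infty(N)$ and $0<\lambda\leq1$, put $\psi_\lambda(z)=\psi((\lambda^{w_a}z_a)_a)$. Its support has measure $O(\lambda^{-D})$. By \eqref{BCH}, $Y_a\psi_\lambda=\lambda^{w_a}(Y_a^\lambda\psi)_\lambda$, where the vector field $Y_a^\lambda$ has polynomial coefficients which are bounded uniformly in $\lambda$. Hence
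\begin{equation}\label{scale}
\norm{u\psi_\lambda}_\infty\lesssim\lambda^j,\qquad u\in\cI_j .
\end{equation}
Since $\Delta^n\Phi\in\cD_{2n}$, the moment inequality yields
\begin{equation}\label{scale2}
\norm{\Phi\psi_\lambda}_\infty\lesssim1,\qquad\norm{\Delta^\beta\Phi\psi_\lambda}_p\lesssim\lambda^{\alpha-\frac Dp}.
\end{equation}

Choose $a_0,b_0$ with $w_{a_0}+w_{b_0}=\kappa$ and $c\df\Gamma_{a_0b_0}-\bar\Gamma_{a_0b_0}\neq0$. Let $\zeta\in C_c^\infty(N)$ be real and equal to $1$ on the open unit cube. Put
\[
F=(z_{a_0}\zeta)_\lambda,\quad F'=(z_{b_0}\zeta)_\lambda,\quad f_\lambda=\Phi F,\quad g_\lambda=\Phi F',\quad h=f_\lambda g_\lambda-\Phi(FF').
\]
These functions have compact support because $\phi$ is proper. The estimates \eqref{scale2} apply to $f_\lambda$, $g_\lambda$ and $\Phi(FF')$. As $\alpha>\kappa$, it remains to prove that $\norm{\Delta^\beta h}_p\gtrsim\lambda^{\kappa-D/p}$.

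By \eqref{Phi}, \eqref{scale}, the symmetry of $(\chi_{ab})$ and the inequality $2\kappa\geq\kappa+1$,
\[
h=-2\sum_{a,b}\chi_{ab}\,J(Y_aF\cdot Y_bF')+O(\lambda^{\kappa+1}).
\]
By \eqref{rules}, each derivative $X^I$ of the error term is also $O(\lambda^{\kappa+1})$. In particular $\norm h_p\lesssim\lambda^{\kappa-D/p}$.

Let $\Omega$ be the inverse image under $\phi$ of the box $\{|z_a|<\lambda^{-w_a}\text{ for all }a\}$. On this box, $F=\lambda^{w_{a_0}}z_{a_0}$ and $F'=\lambda^{w_{b_0}}z_{b_0}$. By \eqref{BCH}, a term of the sum which is not zero on $\Omega$ has $w_a\leq w_{a_0}$ and $w_b\leq w_{b_0}$. It also has $w_a+w_b\geq\kappa$, so both inequalities are equalities, and \eqref{BCH} forces $(a,b)=(a_0,b_0)$. The sum is therefore $\lambda^\kappa\chi_{a_0b_0}$ on $\Omega$, and
\[
\Delta h=-2\lambda^\kappa c+O(\lambda^{\kappa+1})\qquad\text{on }\Omega .
\]

By Lemma \ref{lem-cell}, $c^2=\eta+\Delta\chi$ with a constant $\eta>0$ and $\chi\in\cA$. Take a non-zero smooth function $0\leq\psi\leq1$ supported in the open unit cube. Since $\Delta J\in\cD_2$,
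\[
\int_\Omega c^2\geq\int_Gc^2J\psi_\lambda=\eta\lambda^{-D}\int_N\psi+\int_G\chi\,\Delta J\psi_\lambda=\eta\lambda^{-D}\int_N\psi+O(\lambda^{2-D}).
\]
The function $c$ is bounded and $\Omega$ has measure $\approx\lambda^{-D}$. So $\norm c_{L^p(\Omega)}\gtrsim\lambda^{-D/p}$ and $\norm{\Delta h}_p\gtrsim\lambda^{\kappa-D/p}$ for small $\lambda$. Finally $\beta>1$, and the moment inequality $\norm{\Delta h}_p\lesssim\norm h_p^{1-1/\beta}\norm{\Delta^\beta h}_p^{1/\beta}$ gives the claim.
\end{proof}

\paragraph{The range of the Leibniz rule}

\begin{thm}\label{thm-Leibniz}
Let $G$ be a connected Lie group of polynomial growth with a H\"ormander family $X$. Suppose $1<p<\infty$ and $\alpha>0$. If $\alpha\leq\kappa$, then \eqref{hom} holds. If $\alpha>\kappa$, it fails, even for real functions of $C_c^\infty(G)$.
\end{thm}

\begin{proof}
The second assertion follows from Proposition \ref{prop-counter}. If $G$ is compact, \eqref{calderon} and the spectral gap give $\norm{f-\E f}_{L^p_\alpha}\lesssim\norm{\Delta^\beta f}_p$. Then \eqref{hom} follows from \eqref{inh} applied to $f-\E f$ and $g-\E g$.

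Suppose that $G$ is not compact and $\alpha\leq\kappa$. Let $f\in L^p_\alpha\cap L^\infty$. Theorem \ref{thm-dec} gives no uniform bound on the pieces of $f$, so we replace them by
\[
F\df PJ^*f\in\cW,\qquad r\df f-JF .
\]
Since $X^IJ\in\cD_0$ and $P$ contains the factor $S_1$,
\begin{equation}\label{sup}
\norm F_\infty+\norm r_\infty+\max_{|I|\leq2n}\norm{X^IJF}_\infty\lesssim\norm f_\infty .
\end{equation}
Write $f=JS_1F_0+r_0$ as in part 3 of Theorem \ref{thm-dec}. Using $J^*J=1$, we find
\[
F=PS_1F_0+PJ^*r_0,\qquad r=JS_1(1-S_1)^nF_0+r_0-JPJ^*r_0 .
\]
The operator $JS_1$ is bounded from $L^p(N)$ to $L^p_\alpha(G)$. With \eqref{analytic} and \eqref{bracket}, this shows that
\begin{equation}\label{sob}
[F]+\norm r_{L^p_\alpha}\lesssim\norm{H^\beta F_0}_p+\norm{r_0}_{L^p_\alpha}\lesssim\norm{\Delta^\beta f}_p .
\end{equation}
Decompose $g=JF'+r'$ in the same way. Then
\[
fg=J(FF')+r\,JF'+r'JF+rr' .
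\]
By part 3 of Theorem \ref{thm-dec}, $\norm{\Delta^\beta J(FF')}_p\lesssim[FF']$, to which we apply \eqref{bracket}. We estimate the two middle terms in $L^p_\alpha$ by \eqref{mult}, and the last one by \eqref{inh}. By \eqref{sup} and \eqref{sob}, each of the four bounds is dominated by the right-hand side of \eqref{hom}.
\end{proof}

\paragraph{The range of the algebra property}
For $f\in C_0(G)$ define
\[
\LL(f)\df\inf\Big\{\liminf_j\norm{\Delta^\beta f_j}_p:\ f_j\in C_0(G)\cap L^p_\alpha,\ \norm{f_j-f}_\infty\to0\Big\}\in[0,\infty].
\]
This is a lower semicontinuous seminorm, invariant under complex conjugation. Hence $\dom\LL=\{f\in C_0(G):\LL(f)<\infty\}$ is a Banach space for the norm $\norm f_\infty+\LL(f)$.

If $f\in C_0(G)\cap L^p_\alpha$, then $\LL(f)=\norm{\Delta^\beta f}_p$. Indeed, for $\varphi\in C_c^\infty(G)$ we have $\Delta^\beta\varphi\in L^1\cap L^{p^*}$, so that for any sequence $(f_j)$ as above
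\[
\Big|\int_G\varphi\,\Delta^\beta f\Big|=\lim_j\Big|\int_Gf_j\,\Delta^\beta\varphi\Big|\leq\norm\varphi_{p^*}\liminf_j\norm{\Delta^\beta f_j}_p .
\]
For compact $G$ the closure adds nothing to the domain \cite[Lemma 3.5]{Arh24}, so $\LL$ is then the seminorm studied in that paper. We consider the inequality
\begin{equation}\label{quasi}
\LL(fg)\leq C\big(\LL(f)\norm g_\infty+\norm f_\infty\LL(g)\big)+C'\,\LL(f)\LL(g),\qquad f,g\in\dom\LL .
\end{equation}
By the definition of $\LL$, it suffices to check it on $C_0(G)\cap L^p_\alpha$, which is an algebra by \eqref{inh}. Thus it holds with $C'=0$ if and only if $\alpha\leq\kappa$.

\begin{thm}\label{thm-algebra}
Under the assumptions of Theorem \ref{thm-Leibniz}, the following are equivalent.
\begin{enumerate}
\item[(a)] The space $\dom\LL$ is an algebra.
\item[(b)] The inequality \eqref{quasi} holds for some $C,C'$.
\item[(c)] $\alpha\leq\max\{\kappa,\frac12(\kappa+\frac Dp)\}$.
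\end{enumerate}
\end{thm}

\begin{proof}
By Theorem \ref{thm-Leibniz} we may assume $\alpha>\kappa$. Clearly (b) implies (a).

(c) $\Rightarrow$ (b). We have $2\alpha-\kappa\leq D/p$, hence $\alpha<D/p$. Let $f,g\in C_0(G)\cap L^p_\alpha$. By Theorem \ref{thm-dec}, write $f=\Phi F+r$ with $F=S_1F_0$, and similarly $g=\Phi F'+r'$. For $j\geq0$ let
\[
\frac1{q_j}\df\frac1p-\frac{(\alpha-j)_+}D>0 .
\]
Let $u$ be a word of length $j$ and $\gamma=\min\{j,\alpha\}$. By \eqref{words} and (N3),
\[
\norm{uF}_{q_j}\lesssim\norm{H^{\gamma/2}F_0}_{q_j}\lesssim\LL(f),\qquad\norm{uF}_\infty\lesssim\norm{F_0}_{q_0}\lesssim\LL(f).
\]
So $\norm{uF}_q\lesssim\LL(f)$ for all $q\in[q_j,\infty]$. In particular $\norm{X^I\Phi F}_\infty\lesssim\LL(f)$ for each $I$, and $\norm r_\infty\lesssim\norm f_\infty+\LL(f)$. The same holds for $g$. Now
\[
fg=\Phi(FF')+h+r\,\Phi F'+r'\Phi F+rr',\qquad h\df\Phi F\cdot\Phi F'-\Phi(FF').
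\]
All the terms other than $h$ satisfy the required bound, by part 1 of Theorem \ref{thm-dec}, \eqref{bracket}, \eqref{mult} and \eqref{inh}.

Since $\Phi-J\in\cD_\kappa$, both $h$ and $\Delta^nh$ are finite sums of terms $c\,J(uF\cdot u'F')$, where $c\in\cA$ and $u,u'$ are words whose lengths satisfy $j+j'\geq\kappa$. For such lengths,
\[
(\alpha-j)_++(\alpha-j')_+\leq\max\{\alpha,2\alpha-\kappa\}\leq D/p,
\]
that is, $\frac1{q_j}+\frac1{q_{j'}}\geq\frac1p$. H\"older's inequality and \eqref{mult} give $\norm h_{L^p_\alpha}\lesssim\LL(f)\LL(g)$.

(a) $\Rightarrow$ (c). By the closed graph theorem, the product of the Banach space $\dom\LL$ is separately continuous, hence bounded:
\[
\LL(fg)\lesssim\big(\LL(f)+\norm f_\infty\big)\big(\LL(g)+\norm g_\infty\big).
\]
Apply this to $\sum_{i\leq j}f_\lambda(x_i\cdot)$ and $\sum_{i\leq j}g_\lambda(x_i\cdot)$, with the functions of Proposition \ref{prop-counter}, and let the mutual distances of the $x_i^{-1}$ tend to infinity. The supports of the translates become disjoint, and $\Delta^\beta$ commutes with left translations. In the limit each of the three seminorms is multiplied by $j^{1/p}$, while the uniform norms are unchanged. Thus
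\[
j^{1/p}\lambda^{\kappa-D/p}\lesssim\big(j^{1/p}\lambda^{\alpha-D/p}+1\big)^2
\]
for all $j\geq1$ and small $\lambda$. If $\alpha\geq D/p$, the choice $j=\lceil\lambda^{D-\alpha p}\rceil$ gives $\lambda^{\kappa-\alpha}\lesssim1$, which is absurd. So $\alpha<D/p$, and $j=1$ gives $\kappa-\frac Dp\geq2(\alpha-\frac Dp)$.
\end{proof}

\section{Quantum compact and locally compact metric spaces}\label{sec-quantum}

\paragraph{Definitions}
If $G$ is not compact, extend $\LL$ to the unitization of $C_0(G)$ by $\LL(f+c)=\LL(f)$ for constants $c$. It remains lower semicontinuous. The inequality \eqref{quasi} extends with a larger $C$, because $|c|\leq\norm{f+c}_\infty$. In all cases $\LL$ is densely defined, since it is finite on $C_c^\infty(G)$.

We use the criterion of \cite{Lat13}, recalled in \cite[Section 5]{Arh24}. In our commutative setting it says that $(C_0(G),\LL,C_0(G))$ is a \emph{quantum locally compact metric space} exactly when $\LL$ vanishes only on constants and the set
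\begin{equation}\label{ball}
\{f\text{ real}:\ \LL(f)\leq1,\ f(e)=0\}
\end{equation}
is relatively compact for uniform convergence on compact sets. For compact $G$ this is the usual criterion for a \emph{quantum compact metric space} \cite[Proposition 1.3]{OzR05}. Following \cite{Lat17}, the space is \emph{$(C,C')$-quasi-Leibniz} if moreover $\LL$ is lower semicontinuous and satisfies \eqref{quasi}. On points, the Monge--Kantorovich metric is
\[
\dist_{\mathrm{MK}}(x,y)\df\sup\{|f(x)-f(y)|:\ f\text{ real},\ \LL(f)\leq1\}.
\]
We shall show that the relevant condition is
\begin{equation}\label{range}
\alpha>\frac dp,\qquad\text{and}\qquad\alpha<1+\frac Dp\ \text{ if $G$ is not compact}.
\end{equation}

\begin{lemma}\label{lem-modulus}
Assume \eqref{range}. There is a function $\varpi\colon[0,\infty)\to[0,\infty)$, tending to $0$ at $0$, such that $|f(x)-f(y)|\leq\LL(f)\,\varpi(\dist(x,y))$ whenever $\LL(f)<\infty$. If $\alpha<1+\frac dp$, we can take $\varpi(\rho)\lesssim\rho^{\alpha-d/p}$ for $\rho\leq1$.
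\end{lemma}

\begin{proof}
It suffices to consider $f\in C_0(G)\cap L^p_\alpha$. Put $\rho=\dist(x,y)$ and $h=\Delta^\beta f$. Apply \eqref{ultra} to $T_th=T_{t/2}(T_{t/2}h)$. We get
\[
|T_th(x)-T_th(y)|\lesssim\min\{1,\rho/\sqrt t\}\,V(\sqrt t)^{-1/p}e^{-\nu t/2}\norm h_p,
\]
where $\nu$ is the spectral gap constant if $G$ is compact and $\nu=0$ otherwise. A subsequence of the truncations of \eqref{calderon} converges almost everywhere, and $f$ is continuous. So the inequality of the statement holds with $\varpi$ a multiple of
\[
\rho\mapsto\int_0^\infty\min\{1,\rho/\sqrt t\}\,t^{\beta-1}V(\sqrt t)^{-1/p}e^{-\nu t/2}\dd t .
\]
This integral converges by \eqref{range}, and tends to $0$ with $\rho$ by dominated convergence. For the last assertion, split it at $t=\rho^2$ and $t=1$.
\end{proof}

\begin{lemma}\label{lem-nec}
If $\dist_{\mathrm{MK}}(x,e)<\infty$ for all $x\in G$, then \eqref{range} holds.
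\end{lemma}

\begin{proof}
Fix $x\neq e$. By the Hahn--Banach theorem, there is $h\in L^{p^*}$ with $f(x)-f(e)=\int h\,\Delta^\beta f$ for all $f\in C_0(G)\cap L^p_\alpha$. Taking $f=T_t\varphi$ with $\varphi\in C_c^\infty(G)$, we see that
\[
E_t\df K_t(x^{-1}\cdot)-K_t=\Delta^\beta T_th .
\]
The operators $t^\beta\Delta^\beta T_t$ are uniformly bounded on $L^{p^*}$. They tend to $0$ on the domain of $\Delta^\beta$ as $t\to0$, and on the range of $\Delta$ as $t\to\infty$. By density,
\begin{equation}\label{littleo}
t^\beta\norm{E_t}_{p^*}\to0\quad\text{as }t\to0,\text{ and as }t\to\infty\text{ if $G$ is not compact}.
\end{equation}

By \eqref{gauss}, if $b$ is a large constant and $t$ is small, the integral of $-E_t$ over $\{|y|\leq b\sqrt t\}$ is at least $\frac12$. H\"older's inequality gives $\norm{E_t}_{p^*}\gtrsim t^{-d/(2p)}$. With \eqref{littleo}, this forces $\alpha>d/p$.

Suppose that $G$ is not compact. Let $\ell=Jz_a$, where $z_a$ is an exponential coordinate of weight $1$. By \eqref{BCH} and \eqref{DeltaJ}, $\nabla\ell$ is bounded and $\Delta\ell=0$. So $|\ell(y)|\lesssim|y|$, and an integration by parts against the heat kernel shows that $T_t\ell=\ell$. Choose $x$ with $\ell(x)=1$. Then $\int_GE_t\ell=\ell(x)-\ell(e)=1$. Since $E_t(y)=K_t(y^{-1}x)-K_t(y^{-1})$, the gradient bound in \eqref{gauss} gives
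\[
|E_t(y)|\lesssim_xt^{-1/2}V(\sqrt t)^{-1}e^{-c'|y|^2/t},\qquad t\geq1 .
\]
Hence, for a large constant $b$, the integral of $|E_t\ell|$ over $\{|y|>b\sqrt t\}$ is at most $\frac12$. H\"older's inequality on the complementary ball yields $1\lesssim t^{\frac12+\frac D{2p}}\norm{E_t}_{p^*}$. With \eqref{littleo}, this forces $\alpha<1+D/p$.
\end{proof}

\paragraph{The classification}

\begin{thm}\label{thm-main}
Let $G\neq\{e\}$ be a connected Lie group of polynomial growth with a H\"ormander family $X$. Suppose $1<p<\infty$ and $\alpha>0$. Then $\LL$ defines a quantum locally compact metric space (a quantum compact metric space if $G$ is compact) if and only if \eqref{range} holds. In this case:
\begin{enumerate}
\item it is $(C,0)$-quasi-Leibniz for some $C$ if and only if $\alpha\leq\kappa$;
\item it is $(C,C')$-quasi-Leibniz for some $C,C'$ if and only if $\alpha\leq\max\{\kappa,\frac12(\kappa+\frac Dp)\}$, and otherwise the domain of $\LL$ is not an algebra;
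\item if $\alpha<1+\frac dp$, then $\dist_{\mathrm{MK}}(x,y)\approx\dist(x,y)^{\alpha-d/p}$ whenever $\dist(x,y)\leq1$.
\end{enumerate}
In particular, for compact $G$, the pair $(C(G),\norm{\Delta^{\alpha/2}\cdot}_p)$ is a $(C,0)$-quasi-Leibniz quantum compact metric space for some $C$ if and only if $\alpha p>d$.
\end{thm}

\begin{proof}
Assume \eqref{range}. By Lemma \ref{lem-modulus}, $\LL$ vanishes only on constants, and the set \eqref{ball} is equicontinuous and pointwise bounded. The Arzel\`a--Ascoli theorem applies. Conversely, if \eqref{ball} is relatively compact, then $\dist_{\mathrm{MK}}(x,e)$ is finite for all $x$, and we use Lemma \ref{lem-nec}.

Parts 1 and 2 follow from Theorems \ref{thm-Leibniz} and \ref{thm-algebra}. The upper bound in part 3 is in Lemma \ref{lem-modulus}. For the lower bound, take $f=K_t(x^{-1}\cdot)$ with $t=\eta\dist(x,y)^2$. If the constant $\eta>0$ is small, \eqref{gauss} gives $f(x)-f(y)\gtrsim t^{-d/2}$. On the other hand $\LL(f)\lesssim t^{-\beta}\norm{K_{t/2}}_p\lesssim t^{-\beta-\frac d2+\frac d{2p}}$. The quotient of these two quantities is $\gtrsim\dist(x,y)^{\alpha-d/p}$.
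\end{proof}

\section{Some computations of the index}\label{sec-examples}

\begin{example}\label{ex-SE2}
Let $G=\R^2\rtimes\mathrm{SO}(2)$, with coordinates $(z_1,z_2,\vartheta)$, and let
\[
W_1=\cos\vartheta\,\partial_1+\sin\vartheta\,\partial_2,\qquad W_2=-\sin\vartheta\,\partial_1+\cos\vartheta\,\partial_2 .
\]
We take for $\sigma$ the identity, so that $D=2$. In the families below, each field has $v_i=0$ or $\omega_i=0$, so \eqref{harm} holds.

For $X=(\partial_\vartheta,W_1)$ we have $\Gamma_{11}=\cos^2\vartheta$ and $\kappa=2$. For $X=(\partial_\vartheta,W_1,W_2)$ the matrix $\Gamma$ is the identity and $\kappa=\infty$. Thus the validity of \eqref{hom} depends on $X$ and not only on $G$, unlike the boundedness of the second-order Riesz transforms \cite{ERS99}.

For $X=(\partial_\vartheta,W_1,2W_2)$ we have $\kappa=2$ and $d=3$. With $p=\frac32$ and $2<\alpha<\frac73$, we obtain a quantum locally compact metric space whose domain is not an algebra. Now multiply this group by $\R^6$ and add the six coordinate fields. Then $\kappa=2$ and $D=8$. With $p=2$ and $2<\alpha\leq3$, we obtain a Sobolev algebra on which \eqref{hom} is false.
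\end{example}

\begin{example}
For $j\geq1$, let $N_j$ be the simply connected group whose Lie algebra has basis $U,U_1,\ldots,U_j$, with non-zero brackets $[U,U_i]=U_{i+1}$ for $i<j$. The vector $U_i$ has weight $i$. On $(\R^2\rtimes\mathrm{SO}(2))\times N_j$ consider the H\"ormander family
\[
X=(\partial_\vartheta,\ W_1+U_j,\ W_2,\ U,\ U_1).
\]
Again \eqref{harm} holds. The only non-constant coefficients $\Gamma_{ab}$ are $\cos\vartheta$ and $\sin\vartheta$, which pair $\partial_1$ and $\partial_2$ with $U_j$. So $\kappa=j+1$, and every integer $\geq2$ is an index.
\end{example}

The last result of this section shows that the nilpotency assumption in \cite{CRT01} is, up to a compact kernel, necessary for a statement covering all orders and all families $X$.

\begin{prop}
If $G$ has a compact normal subgroup with nilpotent quotient, then $\kappa(G,X)=\infty$ for every $X$. Otherwise $\kappa(G,X)=2$ for some $X$.
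\end{prop}

\begin{proof}
In the first case, dividing the quotient by its maximal torus gives a homomorphism $\sigma$ with $Q$ trivial. Then all the $\Gamma_{ab}$ are constant.

In the second case, fix any $X$ and a corresponding $\sigma$. The group $Q$ is not trivial. It acts non-trivially on $\fn/\fn_2$, since an automorphism which is trivial there is unipotent. Let $E\neq0$ be the quotient of $\fn/\fn_2$ by the space of $Q$-fixed vectors. The group $G$ acts transitively on $E$ by affine maps.

We claim that some $X_0\in\fg$ has $\mathrm d\sigma(X_0)=(v_0,0)$ with $v_0$ non-zero in $E$. If not, the affine action of $\fg$ on $E$ factors through $\mathrm dk(\fg)$. This Lie algebra is reductive, and its linear action on $E$ is semisimple without fixed vectors. So its first cohomology with values in $E$ vanishes \cite{HoS53}. The affine action then has a fixed point, contradicting transitivity.

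Adding $X_0$ to $X$ preserves \eqref{harm} and adds $c_{0a}^2$ to $\Gamma_{aa}$. The class of $k(x)v_0$ in $\fn/\fn_2$ is not constant and $G$ is connected, so $c_{0a}^2$ is not constant for some $a$ with $w_a=1$. Hence one of the two families has index $2$. (Linear independence of the fields was never used. It can be restored without changing the operator by diagonalizing the quadratic form $\sum X_i^2$.)
\end{proof}

\section{Exponential growth and some open problems}\label{sec-open}

Part of Theorem \ref{thm-main} holds for the remaining unimodular groups, in the form suggested by setting $D=\infty$. The seminorm $\LL$ is defined as before.

\begin{prop}
Let $G$ be a unimodular connected Lie group of exponential growth. Then \eqref{quasi} holds for some $C,C'$, whatever $\alpha>0$. Moreover, $\LL$ defines a quantum locally compact metric space if and only if $\alpha p>d$.
\end{prop}

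\begin{proof}
The statements \eqref{inh}, \eqref{analytic}, \eqref{calderon} and \eqref{mult} remain valid, and so does \eqref{gauss} for $t\leq1$. For $t\geq1$, the norm $\norm{T_t}_{1\to\infty}$ decays faster than any power of $t$ \cite[Chapter VIII]{VSCC92}. By interpolation, so does $\norm{T_t}_{p\to q}$ for $q>p$. Thus, for $t\geq1$, we may replace $V(\sqrt t)^{-1/p}$ in \eqref{ultra} by any negative power of $t$. The proof of Lemma \ref{lem-modulus} then works whenever $\alpha p>d$. The proof that this condition is necessary uses only small times.

Let $f\in C_0(G)\cap L^p_\alpha$ and write $f=f_0+r$ with $r=(1-T_1)^nf$. By \eqref{analytic}, $\norm r_{L^p_\alpha}\lesssim\LL(f)$. Applying $T_{1/2}$ to \eqref{calderon} gives $\norm{T_{1/2}f}_q\lesssim\LL(f)$ for $q=2p$ and $q=\infty$. Since $f_0$ is a polynomial in $T_1$ applied to $T_1f$, every $X^If_0$ satisfies the same bounds. Decompose $g=g_0+r'$ likewise. We estimate $f_0g_0$ in $L^p_{2n}$ by H\"older's inequality, the terms $f_0r'$ and $g_0r$ by \eqref{mult}, and $rr'$ by \eqref{inh}. This gives \eqref{quasi}.
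\end{proof}

We do not know for which $\alpha$ one can take $C'=0$ on an amenable group of exponential growth. The endpoints $p=1$ and $p=\infty$ are also outside the reach of our proofs, which rely on the multiplier theorem and on Riesz transforms.

{\small
\begin{thebibliography}{VSCC92}

\bibitem[Ale92]{Ale92} G. Alexopoulos. An application of homogenization theory to harmonic analysis: Harnack inequalities and Riesz transforms on Lie groups of polynomial growth. Canad. J. Math. 44 (1992), 691--727.

\bibitem[Ale94]{Ale94} G. Alexopoulos. Spectral multipliers on Lie groups of polynomial growth. Proc. Amer. Math. Soc. 120 (1994), 973--979.

\bibitem[Arh24]{Arh24} C. Arhancet. Sobolev algebras on Lie groups and noncommutative geometry. J. Noncommut. Geom. 18 (2024), 451--500. Numbering as in arXiv:2203.06603.

\bibitem[BBR12]{BBR12} N. Badr, F. Bernicot and E. Russ. Algebra properties for Sobolev spaces. Applications to semilinear PDEs on manifolds. J. Anal. Math. 118 (2012), 509--544.

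\bibitem[BLP78]{BLP78} A. Bensoussan, J.-L. Lions and G. Papanicolaou. Asymptotic analysis for periodic structures. North-Holland, 1978.

\bibitem[BCF16]{BCF16} F. Bernicot, T. Coulhon and D. Frey. Sobolev algebras through heat kernel estimates. J. \'Ec. polytech. Math. 3 (2016), 99--161.

\bibitem[BeF18]{BeF18} F. Bernicot and D. Frey. Sobolev algebras through a `carr\'e du champ' identity. Proc. Edinb. Math. Soc. 61 (2018), 1041--1054.

\bibitem[Bru22]{Bru22} T. Bruno. Homogeneous algebras via heat kernel estimates. Trans. Amer. Math. Soc. 375 (2022); arXiv:2102.11613.

\bibitem[BPTV19]{BPTV19} T. Bruno, M. M. Peloso, A. Tabacco and M. Vallarino. Sobolev spaces on Lie groups: embedding theorems and algebra properties. J. Funct. Anal. 276 (2019), 3014--3050.

\bibitem[Cal26]{Cal26} M. Calzi. Besov and Triebel--Lizorkin spaces on filtered Lie groups with polynomial growth, II: interpolation, localization, pointwise multiplication. arXiv:2609.24642.

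\bibitem[Con89]{Con89} A. Connes. Compact metric spaces, Fredholm modules, and hyperfiniteness. Ergodic Theory Dynam. Systems 9 (1989), 207--220.

\bibitem[CRT01]{CRT01} T. Coulhon, E. Russ and V. Tardivel-Nachef. Sobolev algebras on Lie groups and Riemannian manifolds. Amer. J. Math. 123 (2001), 283--342.

\bibitem[DtER03]{DtER03} N. Dungey, A. F. M. ter Elst and D. W. Robinson. Analysis on Lie groups with polynomial growth. Birkh\"auser, 2003.

\bibitem[ERS98]{ERS98} A. F. M. ter Elst, D. W. Robinson and A. Sikora. Heat kernels and Riesz transforms on nilpotent Lie groups. Colloq. Math. 74 (1998), 191--218.

\bibitem[ERS99]{ERS99} A. F. M. ter Elst, D. W. Robinson and A. Sikora. Riesz transforms and Lie groups of polynomial growth. J. Funct. Anal. 162 (1999), 14--51.

\bibitem[GaS12]{GaS12} I. Gallagher and Y. Sire. Besov algebras on Lie groups of polynomial growth. Studia Math. 212 (2012); arXiv:1010.0154.

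\bibitem[Gui73]{Gui73} Y. Guivarc'h. Croissance polynomiale et p\'eriodes des fonctions harmoniques. Bull. Soc. Math. France 101 (1973), 333--379.

\bibitem[GuK96]{GuK96} A. Gulisashvili and M. A. Kon. Exact smoothing properties of Schr\"odinger semigroups. Amer. J. Math. 118 (1996), 1215--1248.

\bibitem[Haa06]{Haa06} M. Haase. The functional calculus for sectorial operators. Birkh\"auser, 2006.

\bibitem[HoS53]{HoS53} G. Hochschild and J.-P. Serre. Cohomology of Lie algebras. Ann. of Math. 57 (1953), 591--603.

\bibitem[IMT17]{IMT17} T. Iwabuchi, T. Matsuyama and K. Taniguchi. Bilinear estimates in Besov spaces generated by the Dirichlet Laplacian. arXiv:1705.08595.

\bibitem[KaP88]{KaP88} T. Kato and G. Ponce. Commutator estimates and the Euler and Navier--Stokes equations. Comm. Pure Appl. Math. 41 (1988), 891--907.

\bibitem[Lat13]{Lat13} F. Latr\'emoli\`ere. Quantum locally compact metric spaces. J. Funct. Anal. 264 (2013), 362--402.

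\bibitem[Lat17]{Lat17} F. Latr\'emoli\`ere. A compactness theorem for the dual Gromov--Hausdorff propinquity. Indiana Univ. Math. J. 66 (2017), 1707--1753.

\bibitem[Los20]{Los20} V. Losert. On the structure of groups with polynomial growth III. J. Algebra 554 (2020), 1--40.

\bibitem[Mon50]{Mon50} D. Montgomery. Simply connected homogeneous spaces. Proc. Amer. Math. Soc. 1 (1950), 467--469.

\bibitem[OzR05]{OzR05} N. Ozawa and M. A. Rieffel. Hyperbolic group $C^*$-algebras and free-product $C^*$-algebras as compact quantum metric spaces. Canad. J. Math. 57 (2005), 1056--1079.

\bibitem[Rie04]{Rie04} M. A. Rieffel. Compact quantum metric spaces. Contemp. Math. 365 (2004), 315--330.

\bibitem[Sal90]{Sal90} L. Saloff-Coste. Analyse sur les groupes de Lie \`a croissance polyn\^omiale. Ark. Mat. 28 (1990), 315--331.

\bibitem[Str67]{Str67} R. S. Strichartz. Multipliers on fractional Sobolev spaces. J. Math. Mech. 16 (1967), 1031--1060.

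\bibitem[TeT24]{TeT24} R. Tessera and M. Tointon. Balls in groups: volume, structure and growth. arXiv:2403.02485.

\bibitem[VSCC92]{VSCC92} N. Varopoulos, L. Saloff-Coste and T. Coulhon. Analysis and geometry on groups. Cambridge University Press, 1992.

\end{thebibliography}
}
\end{document}
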